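\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fA}{\mathfrak A}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator*{\slim}{s--lim}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\title[Ballistic transport from dual point spectrum]{A short proof of strong ballistic transport from localization of the dual operator}
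\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Kachkovskiy states that a quasiperiodic Schr\"odinger operator has strong ballistic transport for almost every phase if its Aubry dual has exponential dynamical localization in expectation. We give a short, self-contained proof which involves no localization estimates. They are replaced by one elementary maximal inequality, valid for every potential. As a result, it is enough to assume that the dual operator has pure point spectrum for almost every phase.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $v$ be a bounded real Borel function on $\T^d=(\R/\Z)^d$, let $\varepsilon\in\R$, and let $\alpha\in\R^d$ be such that $1,\alpha_1,\ldots,\alpha_d$ are rationally independent. We study the operators
\begin{equation}\label{h_def}
(H(x)\psi)(n)=\psi(n+1)+\psi(n-1)+\varepsilon v(x+n\alpha)\psi(n),\qquad x\in\T^d,
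\end{equation}
acting in $\ell^2(\Z)$. Write $(S\psi)(n)=\psi(n+1)$ for the shift and $(X\psi)(n)=n\psi(n)$ for the position operator. The current $A=i[H(x),X]=i(S-S^*)$ has norm $2$, and on the domain of $X$ one has
\begin{equation}\label{QT_def}
e^{iTH(x)}Xe^{-iTH(x)}=X+T\,Q(x,T),\qquad Q(x,T)=\frac1T\int_0^Te^{itH(x)}Ae^{-itH(x)}\,dt.
\end{equation}
Thus $Q(x,T)$ is the mean velocity up to time $T$. The operator $H(x)$ is said to have {\it strong ballistic transport} if the {\it asymptotic velocity}
\begin{equation}\label{Q_def}
Q(x)=\slim_{T\to+\infty}Q(x,T)
\end{equation}
exists on all of $\ell^2(\Z)$ and has trivial kernel.

Transport of this kind was proved for periodic operators in \cite{AK,DLY} and for a class of limit-periodic operators in \cite{Fillman}; see \cite{DMY} for a survey. For the family \eqref{h_def}, ballistic lower bounds were obtained in \cite{Zhao} by KAM methods. Using Aubry duality, Kachkovskiy \cite{K16} showed that the limit \eqref{Q_def} exists in the mean over $x$, and hence for a.e.\ $x$ along a sequence of times. In \cite{K20} he passed from this sequence to the full limit, assuming exponential dynamical localization in expectation (EDL) for the dual family. Ge and Kachkovskiy \cite{GK} developed the method further. They treated smooth potentials and all phases under reducibility assumptions, and showed that, given $C^1$-reducibility, EDL can be relaxed to a power law bound.

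In both \cite{K20} and \cite{GK}, the passage to the full limit is quantitative. One derives from localization an $\ell^1$ bound on the tails of the dual velocity, uniform in time. One then truncates to get convergence in a mixed $L^2$--$\ell^1$ norm, and transforms back. We show that all three steps can be omitted. The operators $Q(x,T)$ are ergodic averages, so convergence in the mean is upgraded to convergence almost everywhere by a maximal inequality. The inequality we need (Lemma \ref{lemma_max}) uses no information about the spectrum, and its proof amounts to expanding a square.

This point of view comes from noncommutative ergodic theory \cite{Lance,Yeadon}, and Lemma \ref{lemma_max} is, up to the constant, a weak form of the maximal theorem of Junge and Xu \cite{JX}. We use none of these results. Our proof of the lemma adapts the classical linearization, or $TT^*$, argument of Kolmogorov, Seliverstov and Plessner (see, for example, \cite{Tao}). Related duality proofs of maximal ergodic inequalities have recently appeared in \cite{LMWW,GHR}.

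Our main result, Theorem \ref{main}, gives strong ballistic transport for a.e.\ $x$ whenever the dual operator has pure point spectrum for a.e.\ phase. It contains the main theorem of \cite{K20}, and therefore also its applications. We record two consequences. The first is \cite[Corollary 1.2]{K20}, and the second takes advantage of the weaker hypothesis. Here $\alpha$ is {\it Diophantine} if $\dist(k\cdot\alpha,\Z)\ge c|k|^{-\kappa}$ for some $c,\kappa>0$ and all $k\in\Z^d\setminus\{0\}$. For $d=1$ we put $\beta(\alpha)=\limsup_k q_k^{-1}\ln q_{k+1}$, where $q_k$ are the denominators of the convergents of $\alpha$.

\begin{cor}\label{cor_1}
If $v$ is real analytic, $\alpha$ is Diophantine and $0<\varepsilon<\varepsilon_0(v,\alpha)$, then $H(x)$ has strong ballistic transport for a.e.\ $x\in\T^d$.
\end{cor}

\begin{cor}\label{cor_2}
If $d=1$, $v(x)=2\cos2\pi x$ and $0<\varepsilon<e^{-\beta(\alpha)}$, then $H(x)$ has strong ballistic transport for a.e.\ $x\in\T$.
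\end{cor}

\section{Preliminaries and the main result}

Inner products are linear in the second argument, and $\delta_n$ are the standard basis vectors. Let $\hat v(m)=\int_{\T^d}v(x)e^{-2\pi im\cdot x}\,dx$. For $\theta\in\T$, the dual Hamiltonian and the dual current act in $\ell^2(\Z^d)$ by
\begin{align*}
(\wt H(\theta)u)(m)&=\varepsilon(\hat v*u)(m)+2\cos2\pi(\theta+m\cdot\alpha)\,u(m),\\
(\wt A(\theta)u)(m)&=-2\sin2\pi(\theta+m\cdot\alpha)\,u(m).
\end{align*}
Define $\wt Q(\theta,T)$ as in \eqref{QT_def}, with $\wt H(\theta),\wt A(\theta)$ in place of $H(x),A$. Aubry duality (cf.\ \cite{GJLS}) is the map $\mathcal U\colon L^2(\T^d\times\Z)\to L^2(\T\times\Z^d)$,
$$
(\mathcal U\Psi)(\theta,m)=\sum_{n\in\Z}\int_{\T^d}e^{-2\pi i(n\theta+m\cdot(x+n\alpha))}\Psi(x,n)\,dx.
$$
It is unitary, being the change of variable $x\mapsto x+n\alpha$ followed by a Fourier transform. It turns $S$ into multiplication by $e^{2\pi i(\theta+m\cdot\alpha)}$, and multiplication by $v(x+n\alpha)$ into convolution with $\hat v$. Hence it takes the direct integrals of $H,A$ to those of $\wt H,\wt A$, and
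\begin{equation}\label{duality}
\cQ(T):=\int_{\T^d}^{\oplus}Q(x,T)\,dx=\mathcal U^{-1}\left(\int_{\T}^{\oplus}\wt Q(\theta,T)\,d\theta\right)\mathcal U.
\end{equation}

\subsection{Ballistic transport along a sequence of times}
The two statements of this subsection are essentially known, and are quoted in \cite{K20} from \cite{K16}. We prove them to keep the paper self-contained. The first is a variant of the usual Wronskian argument, cf.\ \cite[Appendix C]{AJM} and \cite[Remark 5.1]{JK}.

\begin{lemma}\label{lemma_current}
If $2\theta\notin\Z+\alpha\cdot\Z^d$, then $\ip{u}{\wt A(\theta)u}\ne0$ for every eigenvector $u\ne 0$ of $\wt H(\theta)$.
\end{lemma}

\begin{proof}
Let $f(x)=\sum_mu(m)e^{2\pi im\cdot x}\in L^2(\T^d)$ and $\varphi_n(x)=e^{2\pi in\theta}f(x+n\alpha)$. The equation $\wt H(\theta)u=Eu$ becomes
$$
\varphi_{n+1}(x)+\varphi_{n-1}(x)=(E-\varepsilon v(x+n\alpha))\varphi_n(x)\quad\text{for all $n$ and a.e.\ $x$}.
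$$
The coefficients are real, so the functions $w_n=\im(\varphi_n\overline{\varphi_0})$ satisfy the same recursion. By Parseval's identity,
\begin{equation}\label{sines}
\int_{\T^d}w_n(x)\,dx=\sum_{m\in\Z^d}|u(m)|^2\sin2\pi n(\theta+m\cdot\alpha).
\end{equation}
Since $w_0=0$, we have $w_1(x)=-w_{-1}(x)=w_1(x-\alpha)$. By ergodicity, $w_1$ is a.e.\ equal to its mean, which is $-\frac12\ip{u}{\wt A(\theta)u}$.

If this number is zero, the recursion gives $w_n=0$ for all $n$. By \eqref{sines}, the measure on $\T$ with masses $|u(m)|^2$ at the points $\theta+m\cdot\alpha$ is then even. Hence $\theta+m\cdot\alpha\equiv-\theta-m'\cdot\alpha\pmod 1$ for some $m,m'$, which was excluded.
\end{proof}

\begin{prop}\label{prop_seq}
Let $\wt H(\theta)$ have pure point spectrum for a.e.\ $\theta$. Then there is a sequence $R_k\to+\infty$ such that, for a.e.\ $x$, the limit $Q(x)=\slim_kQ(x,R_k)$ exists and has trivial kernel.
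\end{prop}

\begin{proof}
Take $\theta$ for which the spectrum is pure point and Lemma \ref{lemma_current} applies; almost every $\theta$ qualifies. Let $\Pi_E$ be the eigenprojections of $\wt H(\theta)$. For $u$ in the range of $\Pi_E$,
$$
\wt Q(\theta,T)u=\frac1T\int_0^Te^{it(\wt H(\theta)-E)}\wt A(\theta)u\,dt\to\Pi_E\wt A(\theta)u,\qquad T\to+\infty.
$$
As $\|\wt Q(\theta,T)\|\le2$, it follows that $\wt Q(\theta,T)$ converges strongly to $\bigoplus_E\Pi_E\wt A(\theta)\Pi_E$. Each block is injective on its eigenspace by Lemma \ref{lemma_current}. By dominated convergence and \eqref{duality}, $\cQ(T)$ converges strongly to an injective operator $\cQ$.

In particular, each function $x\mapsto Q(x,T)\delta_n$ converges in $L^2(\T^d;\ell^2(\Z))$. Choose $R_k$ so that all these countably many functions converge a.e. Then $Q(x)=\slim_kQ(x,R_k)$ exists a.e., is self-adjoint, and $\cQ=\int^\oplus Q(x)\,dx$. The projection onto $\ker\cQ$ is the direct integral of the projections onto $\ker Q(x)$, so the latter vanish a.e.
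\end{proof}

\subsection{The main result}
The hypothesis used in \cite{K20} is the following.

\begin{defi}
The family $\wt H(\theta)$ has {\it EDL} if its spectrum is pure point for a.e.\ $\theta$ and there are $C,\gamma>0$ such that
\begin{equation}\label{edl}
\int_\T\sup_{t\in\R}|\ip{\delta_k}{e^{-it\wt H(\theta)}\delta_l}|\,d\theta\le Ce^{-\gamma|k-l|},\qquad k,l\in\Z^d.
\end{equation}
\end{defi}

We will not need \eqref{edl}. The last sentence of the next theorem is \cite[Theorem 2.4]{K20}.

\begin{theorem}\label{main}
If $\wt H(\theta)$ has pure point spectrum for a.e.\ $\theta\in\T$, then $H(x)$ has strong ballistic transport for a.e.\ $x\in\T^d$. In particular, this holds if the family $\wt H(\theta)$ has EDL.
\end{theorem}

Under the assumptions of Corollary \ref{cor_1}, the dual family has EDL by \cite{GYZ}. Under those of Corollary \ref{cor_2}, $\varepsilon^{-1}\wt H(\theta)$ is the almost Mathieu operator with coupling $\varepsilon^{-1}>e^{\beta(\alpha)}$, which has pure point spectrum for a.e.\ $\theta$ by \cite{AYZ,JL}. Both corollaries therefore follow from Theorem \ref{main}.

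\section{Proof of Theorem \ref{main}}

Let $\fA$ be the $*$-algebra of measurable, uniformly bounded families $B=\{B(x)\}$ of operators in $\ell^2(\Z)$ which are {\it covariant}: $B(x+\alpha)=SB(x)S^*$ for a.e.\ $x$. In terms of matrix elements, $B_{k,l}(x+n\alpha)=B_{k+n,l+n}(x)$. The families $A$ and $e^{itH}$ belong to $\fA$. We use the standard trace per unit volume and its norm,
$$
\tau(B)=\int_{\T^d}\ip{\delta_0}{B(x)\delta_0}\,dx,\qquad\|B\|_2^2=\tau(B^*B)=\int_{\T^d}\|B(x)\delta_0\|^2\,dx.
$$
Covariance and a shift of $x$ by $n\alpha$ in the $n$th term give
\begin{equation}\label{trace}
\tau(BC)=\sum_n\int_{\T^d}B_{0,n}C_{n,0}\,dx=\sum_n\int_{\T^d}B_{-n,0}C_{0,-n}\,dx=\tau(CB).
\end{equation}
Denote the Heisenberg evolution and its averages by
$$
\sigma_t(B)=e^{itH}Be^{-itH},\qquad M_TB=\frac1T\int_0^T\sigma_t(B)\,dt,
$$
so that $Q(x,T)=(M_TA)(x)$. By \eqref{trace}, the automorphisms $\sigma_t$ preserve $\tau$.

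\begin{lemma}\label{lemma_max}
For every $B\in\fA$,
$$
\int_{\T^d}\sup_{T>0}\|(M_TB)(x)\delta_0\|^2\,dx\le\sqrt2\,\|B^*B\|_2.
$$
\end{lemma}

\begin{proof}
By continuity in $T$ and monotone convergence, it suffices to treat the maximum over finitely many times $T_1,\ldots,T_N$. Partition $\T^d$ into measurable sets $\Omega_j$ such that on $\Omega_j$ the maximum is attained at $T_j$. Define projections $P_j\in\fA$ by $(P_j(x)\psi)(n)=\mathbf 1_{\Omega_j}(x+n\alpha)\psi(n)$. Then
\begin{equation}\label{Pj}
\sum_jP_j=I,\qquad\tau(P_jC)=\int_{\Omega_j}\ip{\delta_0}{C(x)\delta_0}\,dx\quad\text{for }C\in\fA.
\end{equation}
The Cauchy--Schwarz inequality in $t$ gives $\|(M_TB)\delta_0\|^2\le\ip{\delta_0}{M_T(B^*B)\delta_0}$ at each $x$. Therefore
$$
\int_{\T^d}\max_j\|(M_{T_j}B)(x)\delta_0\|^2\,dx\le\sum_j\tau\big(P_j\,M_{T_j}(B^*B)\big)=\tau(FB^*B)\le\|F\|_2\|B^*B\|_2,
$$
where $F=F^*=\sum_j\frac1{T_j}\int_0^{T_j}\sigma_{-s}(P_j)\,ds$. It remains to bound
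$$
\|F\|_2^2=\sum_{j,k}\frac1{T_jT_k}\int_0^{T_j}\!\!\int_0^{T_k}\tau\big(\sigma_{-s}(P_j)\,\sigma_{-t}(P_k)\big)\,dt\,ds.
$$
By \eqref{trace}, this expression is symmetric under $(j,s)\leftrightarrow(k,t)$, so it is twice the contribution of the region $t\ge s$. In that region $r=t-s$ lies in $[0,T_k]$. The integrand equals $\tau(P_j\,\sigma_{-r}(P_k))$, which is nonnegative for all $r$ by \eqref{Pj}. We may thus let $r$ run over all of $[0,T_k]$, and the integral in $s$ cancels the factor $1/T_j$. Summing first in $j$, we get
\[
\|F\|_2^2\le2\sum_k\frac1{T_k}\int_0^{T_k}\sum_j\tau\big(P_j\,\sigma_{-r}(P_k)\big)\,dr=2\sum_k\tau(P_k)=2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $R_k$ and $Q$ from Proposition \ref{prop_seq}. Then $Q\in\fA$, $\|Q(x)\|\le 2$, and $\ker Q(x)=\{0\}$ for a.e.\ $x$. We only have to show that $Q(x,T)\to Q(x)$ strongly for a.e.\ $x$.

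Shifting the interval of integration, we see that at every $x$
$$
\|\sigma_s(M_TA)-M_TA\|\le4s/T,\qquad s\ge0.
$$
Taking $T=R_k\to\infty$ gives $\sigma_s(Q)=Q$, and hence $M_TQ=Q$. Averaging instead over $s\in[0,R_k]$ gives $\|M_TM_{R_k}A-M_TA\|\le2R_k/T$. So the family $B_k=M_{R_k}A-Q$ satisfies
$$
\|(M_TA-Q)-M_TB_k\|\le2R_k/T.
$$
Let $T\to+\infty$ with $k$ fixed. Since $\|B_k(x)\|\le4$, Lemma \ref{lemma_max} yields
$$
\int_{\T^d}\limsup_{T\to+\infty}\|(Q(x,T)-Q(x))\delta_0\|^2\,dx\le\sqrt2\,\|B_k^*B_k\|_2\le4\sqrt2\,\|B_k\|_2.
$$
The right hand side tends to zero as $k\to\infty$, by dominated convergence. Hence $Q(x,T)\delta_0\to Q(x)\delta_0$ for a.e.\ $x$. By covariance, this convergence at the point $x+n\alpha$ means that $Q(x,T)\delta_n\to Q(x)\delta_n$. So for a.e.\ $x$ we have convergence on every basis vector, and the bound $\|Q(x,T)\|\le2$ extends it to all of $\ell^2(\Z)$.
\end{proof}

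\begin{remark}
Point spectrum of the dual family is really needed only for the triviality of the kernel. Indeed, $\sigma_t$ extends to a continuous unitary group on the completion of $\fA$ in $\|\cdot\|_2$, so $M_TA$ is Cauchy in this norm by von Neumann's mean ergodic theorem. This supplies a sequence $R_k$ along which $Q(x,R_k)$ converges strongly a.e. The proof above then shows that the limit \eqref{Q_def} exists a.e.\ for every family \eqref{h_def}.
\end{remark}

\begin{remark}
The quantitative method has by-products beyond the statement of \cite[Theorem 2.4]{K20}. It gives convergence of $Q(x,T)\delta_n$ that is essentially uniform in $x$ and, under the assumptions of \cite{GK}, convergence for every $x$. Our argument does not give these refinements.
\end{remark}

\end{document}
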